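\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\upshape,label=(\alph*)}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\bS}{\mathbf S}
\newcommand{\bF}{\mathbf F}
\DeclareMathOperator{\HH}{Ht}
\DeclareMathOperator{\dist}{dist}

\title{Rigidity of Lagrange numbers on circles and spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cha and Kim matched the Lagrange numbers of three circles and three spheres with those of $\R$ and $\mathbb C$ by explicit conformal maps. We determine all quasiconformal correspondences of this kind, for all rational spheres of dimension $n\ge2$. A quasiconformal map which increases Lagrange numbers by at most a bounded factor must be a M\"obius map preserving rationality. If it multiplies them by a constant, it is induced by an isometry of integral quadratic forms. Consequently the Lagrange numbers of a sphere determine, and are determined by, a genus of positive forms. The same classification holds for circles under bi-Lipschitz maps. The regularity hypotheses cannot be dropped. For example, the large Lagrange numbers of any two circles can be matched by a homeomorphism, with any prescribed ratio.
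\end{abstract}

\maketitle

\section{Introduction}

How well an irrational number $\alpha$ can be approximated by fractions is measured by its \emph{Lagrange number} $\limsup_{p/q\to\alpha}(q^2|\alpha-p/q|)^{-1}$. The finite values of this function form the Lagrange spectrum. If $\X$ is a Euclidean space or a sphere with a dense set of rational points $Z$, each having a height $\HH(Z)$, one puts in the same way
\[
L_\X(P)=\limsup_{Z\to P}\frac1{\HH(Z)\,|P-Z|}
\]
for irrational $P\in\X$. We set $L_\X(P)=\infty$ when $P$ is rational. In this paper a \emph{space} of dimension $n$ is an object of one of the following two kinds.
\begin{itemize}
\item A \emph{rational sphere} $\bS$. This is a round $n$-sphere in an $(n+1)$-dimensional rational affine subspace of some $\R^l$, with rational center and at least one rational point. The height of $Z\in\bS\cap\Q^l$ is the least common denominator of its coordinates.
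\item A \emph{flat space} $\bF_N=\R^n\cup\{\infty\}$, where $N\subset\R^n$ is a lattice on which $|\nu|^2$ takes integer values. The rational points are $\infty$ and the points of $\Q N$, and
\[
\HH(z)=\min\{q\in\Z_{>0}\mid qz\in N,\ q|z|^2\in\Z\}.
\]
\end{itemize}
Thus $\bF_\Z$ is the classical case $(\R,\Q)$. For an imaginary quadratic field $K$ we write $(\mathbb C,K)$ for $\bF_{\mathcal O_K}$. Here $\HH(z)$ is the norm of the denominator ideal of $z$, because the two conditions on $q$ say that the ideal $q(1,z)(1,\bar z)$ is integral.

We recall what is known. Kopetzky \cite{Kop} related approximation on the unit circle to work of A.~L.~Schmidt. Dru\c tu \cite{Dru} and Kleinbock and Merrill \cite{KM} developed the metric theory in all dimensions. The main theorems of Cha and Kim \cite{CK} concern three circles and three $2$-spheres $\bS$. For each of them they construct a flat space $\bF$, a constant $C$ and a homeomorphism $\Phi:\bF\to\bS$ which matches the rational points and satisfies
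\begin{equation}\label{eq:CK}
L_{\bF}=C\cdot L_{\bS}\circ\Phi .
\end{equation}
Their lattices are $\Z$, $\sqrt2\Z$ and the integers of $\Q(\sqrt{-d})$ for $d=1,2,3$. O'Dorney \cite{OD} obtained such a reduction for every conic with a rational point.

These are existence theorems, proved with explicit projective maps. Our aim is to decide for which pairs of spaces an identity like \eqref{eq:CK} is possible at all, and to find all maps that satisfy it.

For a rational sphere, the numbers $\HH(Z)\HH(Z')|Z-Z'|^2$ generate a cyclic group (see \S\ref{sec:heights}). We denote its positive generator by $C_\bS^2$, and put $C_{\bF_N}=1$. In either case let
\[
\Delta(Z,Z')=C_\X^{-2}\HH(Z)\HH(Z')|Z-Z'|^2,
\]
with $\Delta(z,\infty)=\HH(z)$ in a flat space. For example, $\Delta(p/q,p'/q')=(pq'-p'q)^2$ in $\bF_\Z$. An \emph{isomorphism} of spaces is a M\"obius map which takes the rational points onto the rational points and preserves $\Delta$. The six maps of \cite{CK} are isomorphisms. Our main theorem is the following.

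\begin{theorem}\label{thm:spheres}
Let $\X,\X'$ be spaces of dimension $n\ge2$, and let $\Phi:\X\to\X'$ be a quasiconformal homeomorphism.
\begin{enumerate}
\item There is a constant $\mu$ with $L_{\X'}\circ\Phi\le\mu L_\X$ if and only if $\Phi$ is a M\"obius map which takes the rational points onto the rational points.
\item Let $\mu>0$. Then $L_{\X'}\circ\Phi=\mu L_\X+O(1)$ if and only if $\Phi$ is an isomorphism and $\mu=C_\X/C_{\X'}$. In this case the error term vanishes.
\end{enumerate}
\end{theorem}

Here $f=g+O(1)$ means that $f\le g+M$ and $g\le f+M$ for a constant $M$. No equivariance and no condition on heights is assumed. The inequality in (a) is vacuous outside the set $\{L_\X<\infty\}$, which is meager and has measure zero. By (b), the three maps of \cite{CK} onto $2$-spheres are the only quasiconformal solutions of \eqref{eq:CK}, up to the discrete automorphism group of $(\mathbb C,K)$.

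For circles the map need not be M\"obius, since every piecewise $\mathrm{PSL}_2(\Z)$ homeomorphism preserves the classical Lagrange numbers. Nevertheless the space and the constant are still determined.

\begin{theorem}\label{thm:circles}
Let $\X,\X'$ be spaces of dimension $1$, and let $\mu>0$. There is a bi-Lipschitz homeomorphism $\Phi:\X\to\X'$ (for the chordal metrics) with $L_{\X'}\circ\Phi=\mu L_\X+O(1)$ if and only if $\X$ and $\X'$ are isomorphic and $\mu=C_\X/C_{\X'}$.
\end{theorem}

The isomorphism classes can be listed by a short lattice argument. For $n=1$, part (a) below is a form of O'Dorney's theorem.

\begin{proposition}\label{prop:normal}
\leavevmode
\begin{enumerate}
\item For every rational sphere $\bS$ there is an isomorphism $\Phi:\bF_N\to\bS$ from a flat space, and $L_{\bF_N}=C_\bS\cdot L_\bS\circ\Phi$. Every $N$ occurs.
\item $\bF_N$ and $\bF_{N'}$ are isomorphic if and only if $N$ and $N'$ lie in the same genus.
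\end{enumerate}
\end{proposition}

We call the genus of $N$ the genus of the space. For the unit $n$-sphere it is the genus of $D_n/\sqrt2$, where $D_n\subset\Z^n$ consists of the vectors with even coordinate sum (see \S\ref{sec:examples}).

\begin{corollary}\label{cor:class}
\leavevmode
\begin{enumerate}
\item Two $n$-dimensional spaces have proportional Lagrange numbers under some quasiconformal homeomorphism (bi-Lipschitz if $n=1$) if and only if they have the same genus.
\item Let $k=4^jk_0$ be a positive integer with $4\nmid k_0$ and $k_0\not\equiv7\pmod 8$. The sphere $x_1^2+x_2^2+x_3^2=k$ satisfies \eqref{eq:CK} with a quasiconformal $\Phi$ and some $\bF=(\mathbb C,K)$ if and only if $k_0$ is squarefree, $k_0\not\equiv3\pmod4$, and all odd prime factors of $k_0$ are $\equiv1,3\pmod 8$. Then $K=\Q(\sqrt{-k})$ and $C=2^j\sqrt2$.
\end{enumerate}
\end{corollary}

The values in (b) are $k_0=1,2,6,17,22,33,34,\dots$. The spheres with $k=1,2$ are those of \cite{CK}.

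Our last theorem shows that Theorems~\ref{thm:spheres}(a) and \ref{thm:circles} fail for maps which are merely continuous.

\begin{theorem}\label{thm:flex}
Let $\X,\X'$ be any two spaces of dimension $n$.
\begin{enumerate}
\item There is a homeomorphism $\Phi:\X\to\X'$ which is not M\"obius and satisfies $L_{\X'}\circ\Phi\le\mu L_\X$ for some $\mu$.
\item Let $n=1$. For every $\mu>0$ there are a number $t_0$ and a homeomorphism $\Phi:\X\to\X'$, taking the rational points onto the rational points, such that
\[
\max(L_{\X'}\circ\Phi,\ t_0)=\max(\mu L_\X,\ t_0).
\]
\end{enumerate}
\end{theorem}

One question remains open. We do not know whether a homeomorphism satisfying \eqref{eq:CK} exactly, small values included, forces the two spaces to be isomorphic. By (b), a proof for circles would have to use the lower part of the spectrum.

The closest earlier result to Theorem~\ref{thm:spheres} is Schwartz's quasi-isometric rigidity of nonuniform lattices \cite{Schw}. We borrow his idea of conjugating a derivative by an inversion (Lemma~\ref{lem:inversion}), and the method of magnifying a quasiconformal map at a point of differentiability, which goes back to Mostow \cite{Mos}. Schwartz starts from uniform control of all horoballs. Our hypothesis has no uniformity, and it concerns a null set, on which $\Phi$ need not be differentiable anywhere. We bridge this gap with a density estimate (Lemma~\ref{lem:density}) and an iteration (\S\ref{sec:proof}), which turns a single defect of $\Phi$ into a badly approximable point violating the inequality.

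In \S\ref{sec:setup} we express Lagrange numbers through horoballs, and in \S\ref{sec:heights} we prove Proposition~\ref{prop:normal}. Theorems~\ref{thm:spheres} and \ref{thm:circles} are proved in \S\S\ref{sec:local}--\ref{sec:proof}, Theorem~\ref{thm:flex} in \S\ref{sec:flex}, and the corollary in \S\ref{sec:examples}.

\section{Set up and some lemmas}\label{sec:setup}

The dictionary in this section is standard; compare \cite{Dru,HP,KM}. On $V=\R\times\R^n\times\R$ put
\[
Q(q,\nu,q')=|\nu|^2-qq',\qquad \langle w,w'\rangle=Q(w)+Q(w')-Q(w+w').
\]
The \emph{positive cone} consists of the vectors $H(1,z,|z|^2)$ with $H>0$, which are \emph{based} at $z\in\R^n$ and have \emph{height} $H$, and the positive multiples of $(0,0,1)$, which are based at $\infty$. For two vectors with finite bases, $\langle w,w'\rangle=HH'|z-z'|^2$.

Let $G$ be the group of isometries of $Q$ preserving this cone. It is the full M\"obius group of $\R^n\cup\{\infty\}$ and the isometry group of $\mathbb H=\{(x,y)\mid x\in\R^n,\ y>0\}$. If $z$ and $gz$ are finite, then $gw$ has height $H/|g'(z)|$. We write $o=(0,1)\in\mathbb H$. For $w$ in the cone let
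\[
h_w(x,y)=\frac{2y}{\langle w,(1,x,|x|^2+y^2)\rangle},
\]
which equals $2y/\bigl(H(|x-z|^2+y^2)\bigr)$ when the base $z$ is finite. Then $h_{gw}\circ g=h_w$, and $\log h_w$ is $1$-Lipschitz for the hyperbolic metric. For $y\le s\le1$ we therefore have $h_w(x,s)\le h_w(x,y)s/y$ and $h_w(x,s)\le h_w(x,1)/s$, so
\begin{equation}\label{eq:sqrt}
h_w(x,s)\le\bigl(h_w(x,y)\,h_w(x,1)/y\bigr)^{1/2}.
\end{equation}

Let $\A_N$ be the set of primitive vectors of $\Lambda_N=\Z\times N\times\Z$ in the positive cone. Their bases and heights are the rational points of $\bF_N$ and their heights. The set $\A_N$ generates $\Lambda_N$, since it contains $(0,0,1)$ and all $(1,\nu,|\nu|^2)$ with $\nu\in N$. The least value of $\langle w,w'\rangle$ on distinct elements of $\A_N$ is $1$.

A \emph{system} is a set $\A=t\,g\A_N$ with $t>0$ and $g\in G$. The bases of its vectors are its \emph{cusps}. We write $H_\A(z)$ for the height of a finite cusp $z$, and put $H_\A(z)=\infty$ at all other $z\in\R^n$. Define
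\[
h_\A=\max_{w\in\A}h_w,\qquad L_\A(\xi)=\limsup_{y\to0}h_\A(\xi,y).
\]
Any geodesic ray ending at $\xi$ gives the same upper limit, so $L_{g\A}\circ g=L_\A$. Also $L_{t\A}=L_\A/t$. The function $h_w(\xi,\cdot)$ has its maximum $1/(H|\xi-z|)$ at $y=|\xi-z|$, and the cusps outside a neighborhood of $\xi$ contribute $O(y)$ to $h_\A(\xi,y)$. Hence $L_{\A_N}=L_{\bF_N}$.

The horoballs $\{h_w\ge\tau\}$ and $\{h_{w'}\ge\tau\}$ are at distance $\log(\tau^2\langle w,w'\rangle/4)$ when this number is positive. So there is $\tau$, depending only on $t$, such that
\begin{equation}\label{eq:tau}
\text{the horoballs $\{h_w\ge\tau\}$, $w\in\A$, are at mutual distance $>10$.}
\end{equation}
In particular, a vertical ray whose foot is not a cusp meets $\{h_\A\le\tau\}$ at arbitrarily small $y$.

We use the following facts from reduction theory \cite{Bor}. The stabilizer $\Gamma_\A$ of $\A$ is a lattice in $G$ whose parabolic fixed points are the cusps, and it acts cocompactly on each set $\{h_\A\le T\}$. In particular $\inf h_\A>0$. Every orbit of a finite index subgroup of $\Gamma_\A$ is dense in $\R^n\cup\{\infty\}$. If $\infty$ is a cusp, then $\A$ is invariant under a lattice of translations. We give $G\A$ the topology of $G/\Gamma_\A$. Thus $\A_k\to\A'$ means that $\A_k=g_k\A'$ with $g_k\to1$, and the sets $\{\A'\in G\A\mid h_{\A'}(o)\le T\}$ are compact.

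The next estimate is well known (see Sullivan \cite{Sul}).

\begin{lemma}\label{lem:measure}
For a system $\A$ and a bounded measurable set $E\subset\R^n$, the set $\{x\in E\mid h_\A(x,y)>T\}$ has measure $O(T^{-n})$, uniformly for $0<y\le1$.
\end{lemma}

\begin{proof}
Let $h_\A(\cdot,1)\le c$ on $E$. We may assume $T\ge2c$. If $x\in E$ and $h_w(x,y)>T$, then $w$ has a finite base $z$, and
\[
H<2/(Ty),\qquad H|x-z|^2<2y/T\le1/c .
\]
As $H(|x-z|^2+1)\ge2/c$, we get $H>1/c$ and $|x-z|<1$. The cusps with $X/2<H\le X$ are $t/X$-separated. So $O(X^n)$ of them occur, and each accounts for measure $O((y/TX)^{n/2})$. Now sum over dyadic $X\le 2/(Ty)$.
\end{proof}

Let $\A,\B$ be systems and $g\in G$. For $w\in\B$ let $r_g(w)$ be the number $r>0$ with $r\,g^{-1}w\in\A$, or $\infty$ if there is none. If $w$ is based at $gz$, with $z$ and $gz$ finite, then
\[
r_g(w)=\frac{H_\A(z)}{|g'(z)|\,H_\B(gz)}.
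\]
Put $\kappa(g)=\kappa_{\A,\B}(g)=\sup_{w\in\B}r_g(w)$. Clearly
\begin{equation}\label{eq:kappa}
h_\B\circ g\le\kappa(g)\,h_\A .
\end{equation}

\begin{lemma}\label{lem:kappa}
\leavevmode
\begin{enumerate}
\item Suppose that $r_g(w)<\infty$ for all $w\in\B$ based in a nonempty open set. Then $g$ maps the cusps of $\A$ onto those of $\B$. Moreover $\kappa(g)$ is finite, and it is the supremum of $r_g$ over these $w$.
\item For each $T<\infty$, the set $\{g\mid\kappa(g)\le T\}$ is a finite union of cosets $\Gamma_\B\,g$.
\item If $\kappa_{\A,\B}(g)\le1$ and $\kappa_{\B,\A}(\tilde g)\le1$, then $g\A=\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The cusps in the open set contain a projective frame of $\mathbb P(V)$, that is, $n+3$ points in general position. A projective map which sends one rational frame to another is rational. So a positive multiple of $g^{-1}$ maps the lattice $\Z\B$ onto a finite index sublattice of $\Z\A$. Hence the cusps correspond and $r_g$ is bounded. Also $r_g$ is invariant under $\Gamma_\B\cap g\Gamma_\A g^{-1}$. This group has finite index in $\Gamma_\B$, so each of its orbits meets the open set.

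(b) By \eqref{eq:kappa}, every such coset meets a fixed compact subset of $G$. Fix $w_1,\dots,w_{n+3}\in\B$ forming a frame. For $g$ in that compact set with $\kappa(g)\le T$, the vectors $r_g(w_i)g^{-1}w_i$ lie in a bounded, hence finite, subset of $\A$. They determine $g$.

(c) The numbers $r$ multiply under composition, so all positive powers of $g\tilde g$ have $\kappa_{\B,\B}\le1$. By (b), some positive power $f$ lies in $\Gamma_\B$. Then $1=r_f(w)$ is a product of factors $\le1$, the first of which is $r_g(w)$. Thus $r_g\equiv1$, and (a) gives $g\A=\B$.
\end{proof}

The linear case of the next lemma is a version of Schwartz's argument in \cite{Schw}.

\begin{lemma}\label{lem:inversion}
Let $n\ge2$ and let $U\subset\R^n$ be an open ball. Let $\psi$ be an invertible linear map or, if $n=2$, an injective holomorphic or antiholomorphic map on $U$. If $H_\A\le c\,H_\B\circ\psi$ on $U$ for a constant $c$, then $\psi$ is the restriction of a M\"obius map.
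\end{lemma}

\begin{proof}
After translations we may assume that $0\in U$, that $\psi(0)=0$, and that $0$ is a cusp of $\B$, hence of $\A$. Let $\iota(u)=u/|u|^2$ and $f=\iota\psi^{-1}\iota$. Since $H_{\iota\A}(\iota z)=|z|^2H_\A(z)$ and $|\psi(z)|\asymp|z|$ near $0$, we have $H_{\iota\A}(f(u))\le c'H_{\iota\B}(u)$ for all large $u$.

Both $\iota\A$ and $\iota\B$ are invariant under lattices of translations. Choose a coset $u_0+\Omega$ of a lattice $\Omega$ consisting of cusps of $\iota\B$ of equal height. The finite cusps of $\iota\A$ of bounded height form finitely many cosets of a lattice. So for $\omega\in\Omega$, the differences $f(u+\omega)-f(u)$ with $u\in u_0+\Omega$ large lie in a closed discrete set.

Suppose that $\psi$ is linear. Then $f(u)=|u|^2|\psi^{-1}u|^{-2}\psi^{-1}u$ is smooth away from $0$ and homogeneous of degree one. As $u\to\infty$ with $u/|u|\to e$, the differences tend to $Df(e)\omega$. Since the unit sphere is connected, $Df(e)\omega$ does not depend on $e$. Thus $f$ is linear. Every nonzero vector is an eigenvector of $\psi f$, so $|\psi^{-1}u|/|u|$ is constant and $\psi$ is a similarity.

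In the remaining case we may assume, after a reflection, that $\psi$ is holomorphic. Then $f(u)=\alpha u+f_0(u)$ with $f_0$ holomorphic at $\infty$. The differences tend to $\alpha\omega$, so they equal $\alpha\omega$ for large $u\in u_0+\Omega$. By the identity theorem at $\infty$, the function $f_0$ is periodic. Hence it is constant.
\end{proof}

\section{Height functions on rational spheres}\label{sec:heights}

We prove Proposition~\ref{prop:normal}. Let $\bS$ have center $\mathbf c$ and radius $R$. Its rational points are dense, by stereographic projection. For a rational point $Z$ put $w_Z=\HH(Z)(Z,1)$, a primitive vector of $\Z^{l+1}$. These vectors generate a lattice $\Lambda$ of rank $n+2$. On its span the rational form
\[
Q_0(\mathbf p,q)=|\mathbf p-q\mathbf c|^2-R^2q^2
\]
has signature $(n+1,1)$, and
\[
Q_0(w_Z)=0,\qquad Q_0(w_Z+w_{Z'})=-\HH(Z)\HH(Z')|Z-Z'|^2.
\]
So $C=C_\bS$ is well defined, and $Q=Q_0/C^2$ is integer valued on $\Lambda$. With $\langle\ ,\ \rangle$ defined from $Q$ as before, the integers $\langle w_Z,w_{Z'}\rangle=\Delta(Z,Z')$ have no common factor.

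We claim that some $e=w_Z$ satisfies $\langle e,\Lambda\rangle=\Z$. If a prime $p$ does not divide the determinant of $\langle\ ,\ \rangle$ on $\Lambda$, then $\langle w_Z,\Lambda\rangle\not\subset p\Z$ for every $Z$. For each of the finitely many other primes this holds for some point $Z_p$. A smooth quadric with a rational point satisfies weak approximation. So there is a rational point $Z$ such that, for each of these primes, $w_Z$ is congruent modulo $p\Lambda$ to a unit multiple of $w_{Z_p}$. This proves the claim.

Choose $f_0\in\Lambda$ with $\langle e,f_0\rangle=1$, and put $f=f_0+Q(f_0)e$. Then $Q(f)=0$ and $\Lambda=\Z f\oplus N\oplus\Z e$, where $N=\{e,f\}^\perp\cong e^\perp/\Z e$ is positive definite. This gives an isometry $\Lambda_N\to\Lambda$ which takes $\A_N$ onto the set of all $w_Z$.

Write the image of $(1,x,|x|^2)$ as $\chi(x)(\Phi(x),1)$, and let $\Phi(\infty)$ be the point corresponding to $e$. Then $\chi$ is positive and continuous, and
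\[
\chi(x)\chi(x')|\Phi(x)-\Phi(x')|^2=C^2|x-x'|^2,\qquad \HH(\Phi(z))=\chi(z)\HH(z).
\]
So $\Phi:\bF_N\to\bS$ preserves cross ratios and is an isomorphism. As in the Main Lemma of \cite{CK}, the identity
\[
\HH(\Phi(z))|\Phi(\xi)-\Phi(z)|=C\,\HH(z)|\xi-z|\sqrt{\chi(z)/\chi(\xi)}
\]
gives $L_{\bF_N}=C\cdot L_\bS\circ\Phi$.

Next let $N$ be given, and consider the form $F(\nu,d)=4|\nu|^2+d^2$ on $N\times\Z\cong\Z^{n+1}$. A large multiple of $F$ minus the sum of the squares of the coordinates is positive definite. It is therefore a positive rational combination of squares of integral linear forms. Clearing denominators, we get $mF=|\mathbf p|^2$, where $m$ is a positive integer and $\mathbf p:\Z^{n+1}\to\Z^l$ is a linear map having the coordinates among its components. Let $\bS$ be the sphere of radius $\sqrt m$ about $0$ in the span of the image of $\mathbf p$. The integral zeros of $Q_0$ correspond to the solutions of $4|\nu|^2+d^2=q^2$ in $N\times\Z^2$. The map $(\nu,d,q)\mapsto(\frac{q+d}2,\nu,\frac{q-d}2)$ takes these onto the zeros of $Q$ in $\Lambda_N$. Hence $\Lambda\cong\Lambda_N$, which completes (a).

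For (b), suppose that $g\in G$ maps the rational points of $\bF_N$ onto those of $\bF_{N'}$. It preserves $\Delta$ exactly when $r_g(w)r_g(w')=1$ for all $w\ne w'$, that is, when $g\A_N=\A_{N'}$. So the two spaces are isomorphic if and only if $\Lambda_N\cong\Lambda_{N'}$. The genus of an even lattice is determined by its signature and discriminant form, and the sum of an even lattice and a hyperbolic plane is alone in its genus \cite[Corollaries 1.9.4 and 1.13.4]{Nik}. Applying this to the forms $2Q$ gives (b). \qed

\section{Magnifying a quasiconformal map}\label{sec:local}

Fix $\Theta\ge1$. For $n\ge2$, call a homeomorphism $\Psi$ of $\R^n$ \emph{admissible} if it is $\Theta$-quasiconformal, with either orientation. For $n=1$, call it admissible if a constant multiple of it is $\Theta$-bi-Lipschitz. It is \emph{normalized} if $\Psi(0)=0$ and $|\Psi(e_1)|=1$. We need the following facts, which are elementary for $n=1$; see \cite{GMP,Vai} for $n\ge2$.
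\begin{itemize}
\item The normalized admissible maps form a compact set for locally uniform convergence.
\item An admissible map has an invertible derivative almost everywhere.
\item Let $n\ge2$. If the derivative is a similarity almost everywhere in a ball, then on this ball the map is M\"obius ($n\ge3$), or holomorphic or antiholomorphic ($n=2$).
\end{itemize}

A \emph{triple} $\sigma=(\A,\B,\Psi)$ consists of two systems and an admissible map. Let $\tau$ satisfy \eqref{eq:tau} for $\A$. We put
\begin{gather*}
\rho(x,y)=|\Psi(x+ye_1)-\Psi(x)|,\\
a(x,y)=h_\A(x,y),\qquad b(x,y)=h_\B(\Psi(x),\rho(x,y)),\\
a^*(x,y)=\max_{y\le s\le1}a(x,s),\qquad b^*(x,y)=\max_{y\le s\le1}b(x,s).
\end{gather*}
As $y\to0$, the upper limits of $a(\xi,y)$ and $b(\xi,y)$ are $L_\A(\xi)$ and $L_\B(\Psi(\xi))$. The \emph{magnification} of $\sigma$ at $(x,y)\in\mathbb H$ is the normalized triple
\[
\sigma_{x,y}=(\alpha^{-1}\A,\ \beta^{-1}\B,\ \beta^{-1}\Psi\alpha),
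\]
where $\alpha(u)=x+yu$ and $\beta(u)=\Psi(x)+\rho(x,y)u$. We have $(\sigma_{x,y})_{u,s}=\sigma_{x+yu,ys}$. The values of $a$ and $b$ for $\sigma_{x,y}$ at $(u,s)$ are their values for $\sigma$ at $(x+yu,ys)$.

Let $0<r\le\infty$. An \emph{$r$-sequence over} a set $E\subset\R^n$ is a sequence $(x_k,y_k)$ with $x_k\in E$ and $y_k\to0$, along which
\[
a\le\tau,\qquad b^*\to\infty,\qquad \liminf b^*/a^*\ge r .
\]
Its \emph{final ratio} is $\liminf b(x_k,y_k)/a(x_k,y_k)$. The purpose of this section is to produce such sequences.

Call a compact set $E$ of positive measure \emph{regular} if $D\Psi$ exists and is continuous and invertible on $E$, and $\Psi(x+u)-\Psi(x)=D\Psi(x)u+o(|u|)$ uniformly for $x\in E$. By the theorems of Lusin and Egorov, every set of positive measure contains a regular set.

\begin{lemma}\label{lem:density}
Let $E$ be regular. There are points $v_k\in E$ and numbers $\eta_k\to0$ and $T_k\ge1$ such that
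\begin{enumerate}
\item $a(v_k,\eta_k)$ and $b(v_k,\eta_k)$ are bounded, and $a^*(v_k,\eta_k)\le T_k$;
\item every point of the ball $B(v_k,k\eta_k)$ is within $\eta_k/(kT_k)$ of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Psi$ is bi-Lipschitz on $E$, and $\rho(x,y)\asymp y$ for $x\in E$ and $y\le1$. So the bound of Lemma~\ref{lem:measure} holds on $E$ for both $a$ and $b$. Also $a^*(v,e^{-j})\le e\max_{0\le i\le j}a(v,e^{-i})$. Hence, for a large constant $T\ge1$ and $R_j=Tj^{1/n}$, each of the sets
\[
E_j=\{v\in E\mid a(v,e^{-j})\le T,\ b(v,e^{-j})\le T,\ a^*(v,e^{-j})\le R_j\}\qquad(j\ge1)
\]
has at least half the measure of $E$.

Fix $k$. It suffices to find arbitrarily large $j$ and $v\in E_j$ such that (b) holds with $(v,e^{-j},R_j)$ in place of $(v_k,\eta_k,T_k)$. Suppose that this is impossible, and put
\[
Y_j=\{u\in\R^n\mid e^{-j}/(2kR_j)\le\dist(u,E)\le2ke^{-j}\}.
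\]
Then for all large $j$ and all $v\in E_j$, the set $Y_j\cap B(v,2ke^{-j})$ contains a ball of radius $e^{-j}/(2kR_j)$. A maximal $4ke^{-j}$-separated subset of $E_j$ has $\gg e^{nj}$ elements. So $Y_j$ has measure $\gg R_j^{-n}\gg1/j$.

On the other hand, if $i<j$ and $Y_i\cap Y_j\ne\emptyset$, then $j-i\le\log(4k^2R_i)$. Therefore the function $\sum_{j\ge2}\mathbf 1_{Y_j}/\log j$ is bounded, and its support is bounded. Its integral is thus finite, which contradicts the divergence of $\sum1/(j\log j)$.
\end{proof}

\begin{lemma}[Main Lemma]\label{lem:main}
Let $E$ be regular. There are $v\in E$ and systems $\A'\in G\A$, $\B'\in G\B$ with the following property, where $J=D\Psi(v)/|D\Psi(v)e_1|$. If $Jz$ is a finite cusp of $\B'$ and
\[
r=\frac{H_{\A'}(z)}{\|J\|\,H_{\B'}(Jz)}\in(0,\infty],
\]
then $\sigma$ has an $r$-sequence over $E$ with final ratio at least $r/(2\|J\|)$.
\end{lemma}

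\begin{proof}
Take $v_k,\eta_k,T_k$ from Lemma~\ref{lem:density}. Along a subsequence, $v_k\to v\in E$ and the triples $\sigma_{v_k,\eta_k}=(\A_k,\B_k,\Psi_k)$ converge to a triple $(\A',\B',J)$. Note that $\|J\|\ge1$. Write $a_k,b_k,\rho_k$ for the functions attached to these triples, and put $\tilde E_k=(E-v_k)/\eta_k$. Regularity gives
\begin{equation}\label{eq:linear}
|\Psi_k(u)-\Psi_k(x)-J(u-x)|\le o(1)|u-x|\qquad(k\to\infty),
\end{equation}
uniformly for $x\in\tilde E_k$ and $u\in\R^n$ in bounded sets.

Let $H'=H_{\B'}(Jz)$. There are points $\zeta_k\to z$ such that $\Psi_k(\zeta_k)$ is a cusp of $\B_k$ of height $H'+o(1)$. Put $d_k=1/(\sqrt k\,T_k)$. Then $T_k=o(1/d_k)$, and $\tilde E_k$ is $o(d_k)$-dense near $z$.

\emph{Choice of the points.} The set $\bar B(\zeta_k,2d_k)\times\{d_k\}$ has hyperbolic diameter at most $4$. By \eqref{eq:tau}, it meets at most one horoball $\{h_w\ge\tau\}$ with $w\in\A_k$. Passing to a subsequence, we may assume that it never meets one, or that it always meets one, belonging to a vector $w_k$.

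Consider the second case. Since $a_k(\cdot,1)$ is bounded near $z$, for large $k$ the vector $w_k$ has a finite base $z_k$, with height $H_k$ say. For some $u\in\bar B(\zeta_k,2d_k)$ we have $H_k|u-z_k|^2\le2d_k/\tau$, while $H_k(|u-z_k|^2+1)\gg1$. Hence $H_k\gg1$ and $z_k\to z$. If $H_k$ is bounded along a subsequence, then $w_k$ accumulates at a vector of $\A'$ based at $z$. Therefore
\begin{equation}\label{eq:Hk}
\liminf H_k\ge H_{\A'}(z).
\end{equation}

Move a distance $d_k$ from $\zeta_k$, directly away from $z_k$ if this point exists and differs from $\zeta_k$, and then pass to a nearest point $x_k\in\tilde E_k$. We obtain
\begin{equation}\label{eq:xk}
|x_k-\zeta_k|=(1+o(1))d_k,\qquad |x_k-z_k|\ge(1-o(1))d_k ,
\end{equation}
the latter whenever $z_k$ exists. Let $s_k$ be the largest $s\le d_k$ with $a_k(x_k,s)\le\tau$. Either $s_k=d_k$, or the segment $\{x_k\}\times[s_k,d_k]$ lies in the horoball of $w_k$ and leaves it at $s_k$. We claim that $(v_k+\eta_kx_k,\ \eta_ks_k)$ is the required sequence.

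\emph{Estimate of $b^*$.} By \eqref{eq:linear}, $\rho_k(x_k,s)=(1+o(1))s$ uniformly for $s\le1$. So the cusp $\Psi_k(\zeta_k)$ gives
\begin{equation}\label{eq:b}
b_k(x_k,s)\ge(1-o(1))\frac{2s}{H'(\|J\|^2d_k^2+s^2)}\qquad(0<s\le1).
\end{equation}
Taking $s=\|J\|d_k$, we find $b^*\ge(1-o(1))/(H'\|J\|d_k)$ along our sequence.

\emph{Estimate of $a^*$.} For $1\le s\le1/\eta_k$ we have $a_k(x_k,s)=O(T_k)=o(1/d_k)$, because $x_k$ is bounded. For $s_k\le s\le1$, the vectors other than $w_k$ contribute $O(d_k^{-1/2})$. Indeed, they contribute less than $\tau$ on $[s_k,d_k]$, and \eqref{eq:sqrt} applies on $[d_k,1]$. The vector $w_k$ contributes at most $1/(H_k|x_k-z_k|)$. By \eqref{eq:Hk} and \eqref{eq:xk},
\[
a^*\le\bigl(1/H_{\A'}(z)+o(1)\bigr)/d_k
\]
along our sequence. So it is an $r$-sequence.

\emph{The final ratio.} By \eqref{eq:b}, $b_k(x_k,s_k)\ge(1-o(1))s_k/(H'\|J\|^2d_k^2)$. Along the indices with $s_k=d_k$ this tends to infinity. For the other indices,
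\[
a_k(x_k,s_k)=h_{w_k}(x_k,s_k)\le(1+o(1))\frac{2s_k}{H_kd_k^2},
\]
and \eqref{eq:Hk} gives the stated bound.
\end{proof}

\begin{lemma}\label{lem:alternative}
Let $n\ge2$, let $\sigma$ be a triple and let $U$ be an open ball. At least one of the following holds.
\begin{enumerate}
\item For every $r<\infty$ there is an $r$-sequence over $U$ with final ratio at least $r$.
\item $\Psi$ agrees on $U$ with some $g\in G$ with $\kappa(g)<\infty$. Moreover, for every $r<\kappa(g)$ there is an $r$-sequence $(x_k,y_k)$ over $U$, with final ratio at least $r$, such that $x_k$ converges in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) fails for $r=r_0$. Assume that $D\Psi$ is not a similarity on a subset of $U$ of positive measure, and choose a regular set inside this subset. Lemma~\ref{lem:main} then gives $H_{\A'}\le2r_0\|J\|^2H_{\B'}\circ J$ for a linear map $J$ which is not a similarity. This contradicts Lemma~\ref{lem:inversion}. Hence $\Psi$ is smooth and conformal on $U$.

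Let $z\in U$ be such that $\Psi(z)$ is a cusp of $\B$. Put $H'=|\Psi'(z)|H_\B(\Psi(z))$ and $r(z)=H_\A(z)/H'$. As $(x,s)\to(z,0)$,
\begin{equation}\label{eq:smooth}
b(x,s)\ge(1-o(1))\frac{2s}{H'(|x-z|^2+s^2)} .
\end{equation}
If $z$ were not a cusp of $\A$, there would be $y_k\to0$ with $a(z,y_k)\le\tau$. Then $a^*(z,y_k)=O(y_k^{-1/2})$ by \eqref{eq:sqrt}, while $b(z,y_k)\gg1/y_k$. This would give (a).

So $z$ is the base of some $w\in\A$. Let $x_k\to z$ with $d_k=|x_k-z|>0$. For large $k$, let $y_k<d_k$ be the smaller solution of $h_w(x_k,y)=\tau$. Then $a(x_k,y_k)=\tau$. As in the previous proof, the other vectors contribute $O(d_k^{-1/2})$ to $a^*(x_k,y_k)$, so $a^*(x_k,y_k)=1/(H_\A(z)d_k)$ for large $k$. Using \eqref{eq:smooth} at $s=d_k$ and at $s=y_k$, we see that $(x_k,y_k)$ is an $r(z)$-sequence with final ratio at least $r(z)$.

In particular $r(z)<r_0$ for all such $z$. For $n\ge3$ we already know that $\Psi|_U$ is M\"obius. For $n=2$ this follows from Lemma~\ref{lem:inversion} on a smaller ball and analytic continuation. By Lemma~\ref{lem:kappa}(a), the M\"obius map $g$ satisfies $\kappa(g)=\sup_zr(z)$. This proves (b).
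\end{proof}

\section{Proof of Theorems~\ref{thm:spheres} and \ref{thm:circles}}\label{sec:proof}

Both theorems follow from a one-sided statement.

\begin{proposition}\label{prop:onesided}
Let $\sigma^0=(\A,\B,\Psi)$ be a triple such that $L_\B\circ\Psi\le L_\A+M$ on $\R^n$ for a constant $M$. If $n\ge2$, then $\Psi\in G$ and $\kappa(\Psi)\le1$. If $n=1$, then $\kappa(g)\le1$ for some $g\in G$.
\end{proposition}

Let $\Sigma$ be the space of normalized triples whose systems lie in $G\A$ and $G\B$. The conditions $a(o)\le c$, $b(o)\le c$ define a compact subset of $\Sigma$ for each $c$. The set of values of $\kappa$ on $G$ is the same for all pairs in $G\A\times G\B$. By Lemma~\ref{lem:kappa}(b) we can choose $\lambda>1$ such that
\begin{equation}\label{eq:gap}
\kappa\text{ takes no value in }(1,\lambda].
\end{equation}
Put $\theta=\lambda^{1/3}$, and choose $T>0$ with $(\theta^2-\theta)T>M$. By the compactness of the normalized maps and the Lipschitz property of $\log h_w$, there is $\varepsilon>0$ such that, for every triple,
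\begin{equation}\label{eq:eps}
|x-x'|\le2\varepsilon s\quad\Longrightarrow\quad a(x',s)\le\theta\,a(x,s),\quad b(x',s)\ge\theta^{-1}b(x,s).
\end{equation}
Let $U=B(0,\varepsilon)$.

\subsection{The case $n\ge2$}
Call $\sigma\in\Sigma$ \emph{tame} if its map agrees on $U$ with some $g\in G$ for which $\kappa(g)\le1$, where $\kappa$ refers to the two systems of $\sigma$. By \eqref{eq:kappa}, a tame triple satisfies
\[
b(o)/a(o)\le e^{\dist(o,go)} .
\]
The M\"obius maps which agree on $U$ with a normalized admissible map form a compact set. So there is $c_1>\lambda$ such that $b(o)/a(o)<c_1$ for all tame triples. Orthogonal linear maps fix $o$. Hence there is also $\delta>0$ such that $b(o)/a(o)<\lambda$ for all tame $\sigma$ with $\operatorname{dev}(\sigma)\le\delta$. Here $\operatorname{dev}(\sigma)$ is the uniform distance on $U$ from the map of $\sigma$ to the orthogonal group.

Let $\K$ be the closed set of $\sigma\in\Sigma$ with $a(o)\le2\tau$ which satisfy
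\[
b(o)/a(o)\ge c_1,\qquad\text{or}\qquad b(o)/a(o)\ge\lambda\ \text{ and }\ \operatorname{dev}(\sigma)\le\delta .
\]
It contains no tame triple. Let $\K'\subset\K$ be the open set defined by the corresponding strict inequalities. A \emph{step} for $\sigma\in\Sigma$ is a point $(x,y)$ with $x\in U$ and $y<1/2$ such that
\begin{equation}\label{eq:step}
b^*(x,y)>\lambda\max(T,a^*(x,y))\qquad\text{and}\qquad\sigma_{x,y}\in\K'.
\end{equation}
For fixed $(x,y)$ this is an open condition on $\sigma$.

\emph{Every triple in $\Sigma$ which is not tame has a step.} Apply Lemma~\ref{lem:alternative}. In case (a), take a late term of a sequence with $r>c_1$. In case (b) we have $\kappa(g)>\lambda$ by \eqref{eq:gap}, and we take a late term of a sequence with $\lambda<r<\kappa(g)$. Here $\operatorname{dev}(\sigma_{x_k,y_k})\to0$, because the map is smooth and conformal near $\lim x_k$.

\emph{There is $T'\ge T$ such that every $\sigma\in\K$ has a step with $a^*(x,y)\le T'$.} The first systems of the triples in $\K$ lie in a compact set. So there is a finite subset of $U\times(0,1/2)$ which contains, for each $\sigma\in\K$, a point $(x,y)$ with $a(x,y)<2\tau$. On the corresponding segments $\{x\}\times[y,1]$ we have $a\le c$ and $b\ge b(o)/c$, with $c$ independent of $\sigma$, by compactness of the normalized maps. Such a point is therefore a step with $a^*\le c$ as soon as $b(o)$ exceeds a constant $c_2$. The triples of $\K$ with $b(o)\le c_2$ form a compact set, and each of them has a step. By openness, finitely many points serve as steps for all of them. This bounds $a^*$ and proves the assertion.

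\emph{The iteration.} Suppose that some magnification $\sigma^0_{x_0,y_0}$ is not tame. Taking one step after another, we obtain points $(x_j,y_j)$ with $\sigma^0_{x_j,y_j}\in\K$ for $j\ge1$ and
\[
|x_{j+1}-x_j|<\varepsilon y_j,\qquad y_{j+1}<y_j/2 .
\]
Put $I_j=[y_{j+1},y_j]$. For $j\ge1$, the functions $a,b$ of $\sigma^0$ satisfy
\[
t_j:=\max\Bigl(T,\ \max_{s\in I_j}a(x_{j+1},s)\Bigr)\le T',\qquad \max_{s\in I_j}b(x_{j+1},s)>\lambda t_j .
\]
Let $\xi=\lim x_j$ and $t_\infty=\limsup t_j\in[T,T']$. Since $|\xi-x_{j+1}|\le2\varepsilon s$ for $s\in I_j$, \eqref{eq:eps} gives
\[
L_\A(\xi)\le\theta t_\infty<\infty,\qquad L_\B(\Psi(\xi))\ge\theta^2t_\infty>L_\A(\xi)+M .
\]
This contradicts the hypothesis.

Thus all magnifications of $\sigma^0$ are tame. Using $\sigma^0_{0,y}$ with $y\to\infty$, we conclude that $\Psi\in G$ and $\kappa(\Psi)\le1$.

\subsection{The case $n=1$}
Suppose that $\kappa(g)>1$ for all $g\in G$. Then $\kappa(g)>\lambda$ for all $g$, by \eqref{eq:gap}. This time define $\K$ by $a(o)\le2\tau$ and $\K'$ by $a(o)<2\tau$, and define steps by \eqref{eq:step}.

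For $\sigma\in\Sigma$, apply Lemma~\ref{lem:main} to a regular subset of $U$. Now $J=\pm1$ belongs to $G$, and $\kappa_{\A',\B'}(J)>\lambda$. By Lemma~\ref{lem:kappa}(a), some finite cusp $Jz$ has $r>\lambda$. So every $\sigma\in\Sigma$ has a step. The bound $T'$ and the iteration are obtained exactly as above, and they give the same contradiction. This completes the proof of Proposition~\ref{prop:onesided}. \qed

\subsection{Deduction of the theorems}
By Proposition~\ref{prop:normal} we may take $\X=\bF_N$ and $\X'=\bF_{N'}$, replacing $\mu$ by $\mu C_{\X'}/C_\X$. An isomorphism maps $\A_N$ onto $\A_{N'}$ (see \S\ref{sec:heights}), so it preserves Lagrange numbers. A M\"obius map matching the rational points increases them by at most a bounded factor, by Lemma~\ref{lem:kappa}(a) and \eqref{eq:kappa}. This proves the ``if'' parts.

Conversely, choose $g_0\in G$ such that $\Psi=g_0\Phi$ fixes $\infty$. Put $\A=\mu^{-1}\A_N$ and $\B=g_0\A_{N'}$. Then $\Psi$ and $\Psi^{-1}$ are admissible for some $\Theta$. For $n=1$ this holds because $|x-x'|$ is a constant multiple of $d(x,x')/(d(x,\infty)d(x',\infty))$, where $d$ is the chordal metric.

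Under the inequality of Theorem~\ref{thm:spheres}(a), Proposition~\ref{prop:onesided} and Lemma~\ref{lem:kappa}(a) show that $\Phi$ is M\"obius and matches the rational points.

Now let $L_\B\circ\Psi=L_\A+O(1)$. We apply Proposition~\ref{prop:onesided} to both $\Psi$ and $\Psi^{-1}$. By Lemma~\ref{lem:kappa}(c), $g\A=\B$ for some $g\in G$, and we may take $g=\Psi$ if $n\ge2$. The least value of $\langle w,w'\rangle$ on distinct vectors is $\mu^{-2}$ for $\A$ and $1$ for $\B$. Hence $\mu=1$, and $g_0^{-1}g$ is an isomorphism. \qed

\section{Proof of Theorem~\ref{thm:flex}; continuous maps}\label{sec:flex}

\subsection{The one-sided inequality}
Again let $\X=\bF_N$ and $\X'=\bF_{N'}$. The set $\{L_\X<\infty\}$ is the increasing union of the closed nowhere dense sets
\[
E_j=\{x\in\R^n\mid h_{\A_N}(x,y)\le j\text{ for all }y\le1\}.
\]
Let $\mathcal Z_j$ be the set of finite rational points of $\X'$ of height at most $100^j$, and put $r_j=100^{-j}/10$. Distinct points of $\mathcal Z_j$ are at least $10r_j$ apart.

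Start from $\Phi_0(x)=|x|x$, and suppose that a homeomorphism $\Phi_{j-1}$ has been defined. For each $z\in\mathcal Z_j$ choose $z^*\notin\Phi_{j-1}(E_j)$ with $|z-z^*|<r_j/4$. On $B(z^*,2r_j)$, take the radial homeomorphism which fixes the boundary and expands a small ball about $z^*$, disjoint from $\Phi_{j-1}(E_j)$, onto $B(z^*,r_j)$. We make it linear in the radius on the two resulting intervals. These maps have disjoint supports. Together they define a homeomorphism $\psi_j$ which moves points by at most $r_j$ and has a $2$-Lipschitz inverse. Put $\Phi_j=\psi_j\Phi_{j-1}$.

The maps $\Phi_j$ converge uniformly to a map $\Phi$, and $|\Phi-\Phi_j|\le r_j/99$. For $x\ne x'$,
\[
|\Phi(x)-\Phi(x')|\ge2^{-j}|\Phi_0(x)-\Phi_0(x')|-r_j ,
\]
which is positive for large $j$. So $\Phi$ is continuous, injective and proper, and hence a homeomorphism. It is not M\"obius, since it lies at a bounded distance from $\Phi_0$.

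Let $x\in E_i$. Then $|\Phi(x)-z|\ge r_j/2$ for all $j\ge i$ and $z\in\mathcal Z_j$. So $\Phi(x)$ is irrational, and $\HH(z)|\Phi(x)-z|\ge1/2000$ whenever $\HH(z)>100^{i}$. Thus $L_{\X'}\circ\Phi\le2000$ wherever $L_\X$ is finite. Since $\inf L_\X>0$, this proves (a).

\subsection{The case of circles}
If $N=\sqrt m\,\Z$, the point $\sqrt m\,p/q$, with $p/q$ reduced, has height $q^2/\gcd(q,m)$. So, after a dilation, the Lagrange number is a constant multiple of O'Dorney's function
\[
\lambda_m(\xi)=\limsup_{p/q\to\xi}\frac{\gcd(q,m)}{q^2|\xi-p/q|}\qquad(\xi\notin\Q).
\]
Let $\xi=[a_0;a_1,a_2,\dots]$ have convergents $p_i/q_i$. By Legendre's theorem, fractions which are not convergents contribute at most $2m$. The convergent $p_{i-1}/q_{i-1}$ contributes
\[
\gamma_i(\xi)=\gcd(q_{i-1},m)\bigl([a_i;a_{i+1},\dots]+[0;a_{i-1},\dots,a_1]\bigr),
\]
which is at most $6m$ if $a_i\le4$.

\begin{lemma}\label{lem:embed}
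Let $E\subset\R$ be compact and nowhere dense, let $f_j:E\to[6m,\infty)$ be continuous, and let $I$ be an open interval. There is a continuous strictly increasing map $\varphi:E\to I\setminus\Q$ with $\lambda_m\circ\varphi=\limsup f_j$.
\end{lemma}

\begin{proof}
Let $t\ge6m$ and $\epsilon>0$. We first show that any finite word of partial quotients can be extended by a block on which $\max\gamma_i$ is within $\epsilon$ of $t$, whatever the continuation. By Hall's theorem \cite{Hal},
\[
t=a+[0;b_1,b_2,\dots]+[0;c_1,c_2,\dots]
\]
with $a\in\Z$ and $1\le b_i,c_i\le4$; here $a\ge1$. Append $W,c_k,\dots,c_1,a,b_1,\dots,b_k$, where $k$ is large and $W$ is a word in the digits $1,2$. The matrices $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}2&1\\1&0\end{smallmatrix}\right)$ generate $\mathrm{GL}_2(\Z)$, so they generate its finite image modulo $m$ as a semigroup. We can therefore choose $W$ so that the denominator preceding the digit $a$ is $\equiv1\pmod m$. This block has the stated property.

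Now choose successively finer partitions $\mathcal P_j$ of $E$ into finitely many compact pieces lying in disjoint intervals, with $\mathcal P_0=\{E\}$. For $j\ge1$ we require that on each piece of $\mathcal P_j$ both the diameter and the oscillation of $f_j$ are less than $1/j$. Attach to $E$ a word whose cylinder lies in $I$. Given the word of a piece of $\mathcal P_{j-1}$, extend it by digits $1,2$ so as to obtain disjoint cylinders for its subpieces, in the correct order. Then append to each of these words a block as above, with $\epsilon=1/j$ and with $t$ a value of $f_j$ on the subpiece. The resulting infinite words define $\varphi$.
\end{proof}

Write the functions $\mu L_\X$ and $L_{\X'}$ as $\mu_1\lambda_{m_1}$ and $\mu_2\lambda_{m_2}$. Put $t_0=6\max(\mu_1m_1,\mu_2m_2)$ and $\ell_i=\max(\mu_i\lambda_{m_i},t_0)$, with $\ell_i=\infty$ on $\Q$. On the irrationals, $\ell_i$ is the upper limit of the continuous functions $\max(\mu_i\gamma_j,t_0)$, formed with $m=m_i$.

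A \emph{partial match} is an increasing bijection $\varphi:F\to F'$ between compact nowhere dense subsets of $\R$ with $\ell_2\circ\varphi=\ell_1$ and $\varphi(F\cap\Q)=F'\cap\Q$. It puts the complementary intervals of $F$ and $F'$ in correspondence. Any rational point can clearly be added to its domain.

Any compact set $E$ of irrationals can be added as well. To see this, cut every complementary interval of $F$, and its partner, into intervals $I_k$ and $I_k'$ ($k\in\Z$) by increasing sequences of rationals tending to the two ends. Each $E\cap I_k$ is compact, and Lemma~\ref{lem:embed} maps it into $I_k'\setminus\Q$ with $\ell_2\circ\varphi=\ell_1$. The enlarged image is again compact and nowhere dense. By symmetry, the same extensions are possible for the range.

The sets $\{\ell_i<\infty\}$ are countable unions of compact sets of irrationals. Extending alternately the domain and the range, we exhaust these sets and $\Q$ on both sides. The union of the partial matches is an increasing bijection between dense subsets of $\R$, so it extends to a homeomorphism $\Phi$, with $\Phi(\infty)=\infty$. The remaining points on both sides are irrational and have $\ell_i=\infty$. Hence $\Phi(\Q)=\Q$ and $\ell_2\circ\Phi=\ell_1$, which is (b). \qed

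\section{Proof of Corollary~\ref{cor:class}}\label{sec:examples}

Part (a) combines Theorems~\ref{thm:spheres} and \ref{thm:circles} with Proposition~\ref{prop:normal}. For (b) we must compute the genus.

We use the notation of \S\ref{sec:heights}. Suppose that $\Lambda_1\subset\Z^{l+1}$ is a lattice of rank $n+2$ containing all $w_Z$. Suppose also that $Q_0/c$ is integer valued on $\Lambda_1$, and that $\langle e,\Lambda_1\rangle=\Z$ for this form and some $e=w_Z$. Then $\Lambda_1$ splits as in \S\ref{sec:heights}, so it is generated by its zeros. Hence $\Lambda=\Lambda_1$, $C_\bS^2=c$ and $N\cong e^\perp/\Z e$.

Let $\mathbf a\in\Z^{n+1}$ be primitive with an even coordinate, and let $\bS$ be the sphere $|\mathbf x|=|\mathbf a|$ in $\R^{n+1}$. Then $\mathbf a^\perp$ contains an integer vector outside $D_{n+1}$, and so $\mathbf a\cdot D_{n+1}=\Z$. The remark above applies with $\Lambda_1=\{(\mathbf p,q)\in\Z^{n+2}\mid\mathbf p-q\mathbf a\in D_{n+1}\}$, $c=2$ and $e=(\mathbf a,1)$. We obtain
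\begin{equation}\label{eq:N}
C_\bS=\sqrt2,\qquad N=\tfrac1{\sqrt2}\,(D_{n+1}\cap\mathbf a^\perp).
\end{equation}
For the unit sphere this is $D_n/\sqrt2$.

Now let $n=2$. All rational points of $|\mathbf x|^2=k$ have odd height. So doubling is an isomorphism onto $|\mathbf x|^2=4k$, and it doubles $C_\bS$. We may thus assume $k=k_0$. By the three squares theorem, $k=|\mathbf a|^2$ for a primitive $\mathbf a\in\Z^3$.

Suppose that $k\equiv3\pmod8$. Then all coordinates of every $w_Z$ are odd. The remark applies with $\Lambda_1=\{(\mathbf p,q)\in\Z^4\mid\mathbf p-q\mathbf a\in2\Z^3\}$ and $c=4$, and gives $N=\Z^3\cap\mathbf a^\perp$. The form $|\nu|^2$ takes only even values on $N$, so $N$ is not in the genus of any $\mathcal O_K$.

Suppose that $k\equiv1,2\pmod4$. Then \eqref{eq:N} applies, and $N$ is a binary form of discriminant $-4k$. This is a field discriminant exactly when $k$ is squarefree, which we now assume. Let $p$ be an odd prime factor of $k$. Over $\Q_p$ the diagonal forms $[1,1,1]$ and $[-1,-k,k]$ are equivalent, both being isotropic of square determinant. By Witt cancellation, $N\otimes\Q_p\cong[-2,-2k]$. So the genus character of $N$ at $p$ is $\left(\frac{-2}p\right)$. The character at $2$ is determined by the product formula (see \cite{Cas}). Hence $N$ lies in the principal genus if and only if $-2$ is a square modulo every such $p$, that is, $p\equiv1,3\pmod8$. \qed

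\end{document}
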